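\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cL{\mathcal L}
\def\F{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Div}{div}

\title{Algebraic curves of given genus and $p$-rank with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $N_q(g,\gamma)$ be the largest number of rational points on a curve over $\F_q$ of genus $g$ and $p$-rank $\gamma$. For all $g$ beyond a bound depending only on $p$, we prove that $N_q(g,\gamma)\ge c_p\,(q+g+(g-\gamma)\sqrt q)$, and that $N_q(g,\gamma)\ge c_p\,(q+g\sqrt q)$ when $q$ is a square. Here $c_p>0$ depends only on $p$. All $p$-ranks are covered, except for boundedly many positive values of $g-\gamma$ when $p\equiv1\pmod{12}$. Thus Serre's question on curves of every genus with many points, answered by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve, still has a positive answer when any of these $p$-ranks is prescribed. This includes ordinary curves and curves of $p$-rank zero over every finite field.
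\end{abstract}

\maketitle

\noindent{\em Keywords}: Algebraic curves, finite fields, rational points, $p$-rank, wild ramification.

\smallskip
\noindent{\em Subject classifications}: 11G20, 14G15, 14H37.

\section{Introduction}

By a curve over the finite field $\F_q$ of characteristic $p$ we always mean a projective, nonsingular and geometrically irreducible one. A curve $\cX$ has a genus $g(\cX)$ and a $p$-rank $\gamma(\cX)$, with $0\le\gamma(\cX)\le g(\cX)$. We call $\delta(\cX)=g(\cX)-\gamma(\cX)$ its \emph{corank}, so that the ordinary curves are those of corank zero. Weil's bound for a curve of genus $g$ reads
\begin{equation}\label{weil}
\bigl|\,\#\cX(\F_q)-q-1\,\bigr|\le 2g\sqrt q .
\end{equation}
In 1983 Serre asked whether, for fixed $q$, the number of points can be linear in $g$ for \emph{every} large genus, rather than only along a sequence. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{E} proved that it can.

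We study the same question for curves of prescribed $p$-rank. Over $\overline\F_p$ every pair $(g,\gamma)$ with $0\le\gamma\le g$ occurs \cite{FG}. The proof does not control the field of definition, and over $\F_p$ the existence of such a curve is already a problem; see \cite{AGP}. Interest in curves that combine many points with a small $p$-rank comes from the work of Cascudo, Cramer and Xing \cite{CCX} on torsion in Jacobians.

Let $N_q(g,\gamma)$ be the maximum of $\#\cX(\F_q)$ over all curves of genus $g$ and $p$-rank $\gamma$ over $\F_q$, taken to be $0$ if there is none. Call an integer $\delta\ge0$ \emph{admissible} unless
\[
p\equiv 1\pmod{12}\qquad\text{and}\qquad 0<\delta<\tfrac14(p-3)(p-5).
\]

\begin{theorem}\label{main}
For every prime $p$ there are positive constants $c_p$ and $g_p$ with the following property. Let $q$ be a power of $p$, let $g\ge g_p$ and $0\le\gamma\le g$, and suppose that $g-\gamma$ is admissible. Then
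\begin{equation}\label{bound1}
N_q(g,\gamma)\ge c_p\bigl(q+g+(g-\gamma)\sqrt q\,\bigr).
\end{equation}
If $q$ is a square, then
\begin{equation}\label{bound2}
N_q(g,\gamma)\ge c_p\bigl(q+g\sqrt q\,\bigr).
\end{equation}
\end{theorem}

In particular, over every finite field and in every large genus there are an ordinary curve and a curve of $p$-rank zero with at least $c_pg$ points. Also, every number in $[0,1]$ is the limit of $\gamma/g$ along an asymptotically good family containing a curve of each large genus.

The construction in \cite{E} does not prescribe the $p$-rank. The earlier results known to us that do take it into account concern towers, whose genera form a sparse set. Bassa and Beelen \cite{BB} computed the $p$-rank in some explicit towers. For square $q$, the ratio $\gamma/g$ tends to $1/(\sqrt q+1)$ in an optimal tower considered in \cite{CCX}, and Anbar, Stichtenoth and Tutdere \cite{AST} obtained good towers in which it is arbitrarily small.

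By (\ref{weil}), the bound (\ref{bound2}) is sharp up to the constant $c_p$, uniformly in $q$, $g$ and $\gamma$. The same is true of (\ref{bound1}) for $\gamma\le g/2$, and for fixed $q$ its order of growth is always the right one. Two points remain open. We do not treat the inadmissible coranks, and we do not know whether (\ref{bound2}) holds for non-square $q$ when $\gamma$ is close to $g$. No attempt is made to optimize the constants.

The proof begins with covers of the line obtained from Lang's isogeny \cite{La}, a source of covers familiar from the work of Drinfeld and of Nori. Their ramification is bounded by means of a radius of convergence, in the spirit of the bounds of Fontaine \cite{Fo} and of Abbes and Saito \cite{AS}. As in \cite{E}, the desired curve is then reached through covers of bounded degree. Ours have affine monodromy, so that the Hurwitz and Deuring--Shafarevich formulas determine both the genus and the $p$-rank exactly.

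\section{Background and Preliminary Results}\label{sec2}

Put $n=p-1$ and $\mu=\F_p^*$. The constants implied by $\ll$ and $\gg$ depend only on $p$. Points are geometric points unless they are called closed or rational.

Let a $p$-group $G$ act faithfully on a curve $\cY$, with lower ramification groups $G_P^{(i)}$. Subtracting the Deuring--Shafarevich formula from the Hurwitz formula gives
\begin{equation}\label{HDS}
2\delta(\cY)=2|G|\,\delta(\cY/G)+\sum_{P\in\cY}\sum_{i\ge2}\bigl(|G_P^{(i)}|-1\bigr);
\end{equation}
see \cite{N}. For a Galois cover $\cY\to\cX$ of degree $p$, with set of branch points $B$ and ramification jumps $d_P$, the two formulas amount to
\begin{equation}\label{degp}
\gamma(\cY)=p\gamma(\cX)+n(|B|-1),\qquad
2\delta(\cY)=2p\,\delta(\cX)+n\sum_{P\in B}(d_P-1).
\end{equation}
If $f\in\F_q(\cX)$ has pole divisor $\sum_{P\in B}d_PP\neq0$, with all $d_P$ prime to $p$, then $w^p-w=f$ defines such a cover. A rational point $R\notin B$ splits completely in it if and only if $f(R)$ has trace zero over $\F_p$; see \cite[Section 3.7]{St}.

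If the affine group $\F_p\rtimes\mu$ acts on $\cY$, the Kani--Rosen theorem \cite[Theorem B]{KR} gives an isogeny of Jacobians
\begin{equation}\label{KR}
J(\cY)\times J\bigl(\cY/(\F_p\rtimes\mu)\bigr)^{n}\sim J(\cY/\F_p)\times J(\cY/\mu)^{n}.
\end{equation}
For $p=2$ this is a tautology. By \cite[Corollary 5.2.10]{St}, a curve of genus $g$ over $\F_q$ has a closed point of degree $j$ whenever
\begin{equation}\label{closed}
2g+1\le q^{(j-1)/2}(\sqrt q-1),
\end{equation}
and in particular whenever $j\ge4g+3$.

\subsection{Covers from Lang's isogeny}
For $N\ge1$, let $I_N$ be the connected unipotent group over $\F_q$ whose points in a field $K$ are the matrices in $\SL_2(K[\pi]/(\pi^N))$ that are upper unitriangular modulo $\pi$. An exponent $(q)$ means that the coefficients of all powers of $\pi$ are raised to the $q$-th power. Write
\[
x(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad y(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
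\]
Let $a,b\in\F_q(t)$ be nonzero, and let $S$ be the set of their common zeros in $\mathbb P^1(\F_q)$. Assume that $S$ contains a point $t_0$, and consider the equation
\begin{equation}\label{lang}
U^{(q)}=AU,\qquad A=y(\pi b)\,x(a),\qquad U\in I_N .
\end{equation}
In terms of the rows $R_1,R_2$ of $U$, it says
\begin{equation}\label{rows}
R_1^{(q)}-R_1=aR_2,\qquad R_2^{(q)}-R_2=\pi b\,R_1^{(q)} .
\end{equation}

By Lang's theorem \cite{La}, the solutions $(t,U)$ form a finite \'etale cover of the complement of the poles of $a$ and $b$. The group $I_N(F)$, with $F=\F_q$, acts simply transitively on its fibres by right multiplication, and the fibres over $S$ consist of rational points. Hence the component through $(t_0,1)$ is an open part of a curve $\cY_N$ over $\F_q$. This curve is Galois over the $t$-line, its group is a $p$-group $G_N\subset I_N(\F_q)$, and all points of $S$ split completely in it.

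The group $G=\varprojlim G_N\subset\SL_2(\F_q[[\pi]])$ maps onto each $G_N$. Let $c\in\F_{q^j}$ be neither a zero nor a pole of $a$ or $b$, and let $(c,U)$ be a compatible system of points of the curves $\cY_N$. Then $U^{-1}U^{(q^j)}$ belongs to $G$, and its trace is
\begin{equation}\label{trace}
\operatorname{tr}\bigl(A(c)^{(q^{j-1})}\cdots A(c)^{(q)}A(c)\bigr).
\end{equation}
This is a polynomial in $\pi$ of degree $j$, whose leading coefficient is the norm of $a(c)b(c)$. An element of finite order has trace algebraic over $\F_q$. Therefore $G$ is infinite and $|G_N|\to\infty$.

Now fix $P\in\cY_N$. On $L=\overline\F_q(\cY_N)$ put $|f|=2^{-\ord_Pf}$. For a vector or matrix over $L[\pi]/(\pi^N)$, let $|\cdot|$ be the maximum over all coefficients. Since $L$ is separable over $\overline\F_q(t)$, there is a unique $\overline\F_q$-algebra homomorphism $\tau:L\to L[[\varepsilon]]$ with $\tau(t)=t+\varepsilon$ and $\tau(f)\equiv f\pmod\varepsilon$. The coefficient of $\varepsilon$ in $\tau(f)$ is $df/dt$. Put $\Delta f=\tau(f)-f$.

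For a given $\rho>0$, set $\|\sum c_i\varepsilon^i\|=\sup_i|c_i|\rho^i$. The series of finite norm form a ring. The norm is multiplicative on this ring, being the limit of the Gauss norms of radius less than $\rho$. The next lemma gives a bound on the different that is uniform in $N$.

\begin{lemma}\label{radius}
Suppose that $\rho\le|t-c|$ for all $c\in\overline\F_q$, and that
\begin{equation}\label{hyp}
\|\Delta a\|\,|R_2|^2\le1,\qquad \|\Delta b\|\,|R_1^{(q)}|^2\le1 .
\end{equation}
Then $\ord_P(dt)\le\log_2(1/\rho)-1$.
\end{lemma}

\begin{proof}
Put $V=x(a)U$ and $W=U^{-1}\tau(U)$. The first row of $V$ is $R_1^{(q)}$, and $W\equiv1\pmod\varepsilon$. Applying $\tau$ to (\ref{lang}) gives
\[
W^{(q)}=MW,\qquad M=V^{-1}y(\pi\Delta b)V\cdot U^{-1}x(\Delta a)U .
\]
Since $\det U=1$, each entry of $U^{-1}x(\Delta a)U-1$ is $\pm\Delta a$ times a product of two entries of $R_2$. Likewise, each entry of $V^{-1}y(\pi\Delta b)V-1$ is $\pm\pi\Delta b$ times a product of two entries of $R_1^{(q)}$. By (\ref{hyp}), all series occurring in $M$ have norm at most $1$. The same holds for $M^{-1}$, as $\det M=1$. For every $j$,
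\[
W=M^{-1}(M^{-1})^{(q)}\cdots(M^{-1})^{(q^{j-1})}\,W^{(q^j)},\qquad W^{(q^j)}\equiv1\pmod{\varepsilon^{q^j}} .
\]
So the series occurring in $W$ also have norm at most $1$.

The functions $f$ with $\|\tau(f)\|<\infty$ form a subring of $L$, and we have shown that it contains the coefficients of $U$. It contains $\overline\F_q(t)$, because $\rho\le|t-c|$ for all $c$. Hence it is all of $L$. For $f\ne0$ we have $\|\tau(f)\|\ge|f|$ and $\|\tau(f^{-1})\|\ge|f|^{-1}$, while the product of these two norms is $1$. Thus $\|\tau(f)\|=|f|$, and so $\rho\,|df/dt|\le|f|$. The claim follows on taking for $f$ a local parameter at $P$.
\end{proof}

\subsection{Marked curves}
A \emph{marked curve} is a curve $\cZ$ over $\F_q$, together with an action of $\mu$ defined over $\F_q$ and a nonconstant function $z\in\F_q(\cZ)$, such that:
\begin{itemize}
\item $z\circ\lambda=\lambda z$ for all $\lambda\in\mu$;
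\item every zero or pole of $z$ is rational, and its multiplicity is a power of $p$ (possibly $1$).
\end{itemize}
The set of these zeros and poles is denoted by $\Omega$. It contains every point $P$ whose stabilizer $\mu_P$ is nontrivial. We write $\bar\cZ=\cZ/\mu$, and we call $h(\cZ)=g(\cZ)+\deg z$ the \emph{size} of $\cZ$.

\begin{lemma}\label{step}
Let $\cZ$ be a marked curve of size $h$ and let $k$ be an integer. Let $D=\sum_{P\in B}d_PP$ be a $\mu$-invariant divisor whose coefficients $d_P$ are positive and prime to $p$. Assume the following.
\begin{enumerate}
\item[(a)] Either $B\subset\Omega$, or $B\setminus\Omega$ is the preimage of a closed point $Q$ of $\bar\cZ$ of degree at least $2$ and $d_P=1$ on this preimage.
\item[(b)] Modulo $|\mu_P|$, we have $d_P\equiv-k$ if $P\in B$ is a zero of $z$, and $d_P\equiv k$ if $P\in B$ is a pole of $z$.
\item[(c)] $\deg D\ge9nh$.
\end{enumerate}
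Then there is $f\in\F_q(\cZ)$ with pole divisor $D$, vanishing on $\Omega\setminus B$ and satisfying $f\circ\lambda=\lambda^kf$, for which the following holds. The cover $\cZ_1$ defined by $w^p-w=f$, with $w\circ\lambda=\lambda^kw$, is a marked curve, and
\begin{equation}\label{size}
\#\cZ_1(\F_q)\ge\tfrac12\#\cZ(\F_q),\qquad h(\cZ_1)\le ph+n\deg D .
\end{equation}
If $k$ is prime to $n$, then
\begin{align}
\gamma(\bar\cZ_1)&=\gamma(\bar\cZ)+\gamma(\cZ)+|B|-1,\label{gam}\\
2\delta(\bar\cZ_1)&=2\delta(\bar\cZ)+2\delta(\cZ)+\sum_{P\in B}(d_P-1).\label{del}
\end{align}
\end{lemma}

\begin{proof}
Put $D'=D+k\Div(z)-\sum_{P\in\Omega\setminus B}P$, and let $E$ be the largest divisor on $\bar\cZ$ whose pull-back is at most $D'$. As $p\equiv1\pmod n$, condition (b) shows that this pull-back agrees with $D'$ at every point of $B$. Let $E_0$ be the reduced image of $B\cap\Omega$ in $\bar\cZ$. Since $|\Omega|\le2h$,
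\[
\deg(E-E_0)\ge\frac{\deg D-2h}{n}-4h\ge3h\ge2g(\bar\cZ)+1 .
\]
By Riemann--Roch, some $\phi_0\in\cL(E)$ has the least order allowed by $E$ at every point of $E_0$.

Choose $\phi$ uniformly at random in $\phi_0+\cL(E-E_0)$ and put $f=z^k\phi$. Then $f\circ\lambda=\lambda^kf$, the function $f$ vanishes on $\Omega\setminus B$, and it has the required poles on $B\cap\Omega$. Its pole divisor differs from $D$ only if $Q$ is present and $\phi\in\cL(E-Q)$. This has probability at most $q^{-2}$, because $E-E_0$ is very ample and $\deg Q\ge2$.

For a rational point $R\notin\Omega$, the value $f(R)$ is uniformly distributed in $\F_q$. So with probability at least $1/p-q^{-2}\ge1/(2p)$, the function $f$ has pole divisor $D$ and $p$ rational points lie over $R$. Hence, for some $f$ with pole divisor $D$, the number of rational points over $\cZ(\F_q)\setminus\Omega$ is at least half the cardinality of this set.

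Each point of $\Omega$ is totally ramified or splits completely. Thus $\cZ_1$ is marked and the first inequality in (\ref{size}) holds. The second follows from the Hurwitz formula. If $k$ is prime to $n$, the translations of $w$ together with $\mu$ generate the affine group. By (\ref{KR}),
\[
n\bigl(\gamma(\bar\cZ_1)-\gamma(\bar\cZ)\bigr)=\gamma(\cZ_1)-\gamma(\cZ),
\]
and the same relation holds for $\delta$. Now (\ref{gam}) and (\ref{del}) follow from (\ref{degp}).
\end{proof}

We refer to the passage from $\cZ$ to $\cZ_1$ as a \emph{step of weight $k$}. Over a $\mu$-fixed point of $\Omega\setminus B$, the points of $\cZ_1$ correspond to $w\in\F_p$, and $\lambda$ acts on them as multiplication by $\lambda^k$. Over every $\mu$-orbit in $\Omega$ lies an orbit of the same length, formed either by ramified points or by the points with $w=0$. Note also that $\#\bar\cZ_1(\F_q)\ge\#\cZ_1(\F_q)/n$.

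\section{The proof of Theorem \ref{main}}

Put $\delta=g-\gamma$. We give two constructions, one for large $\delta$ and one for large $\gamma$, and combine them at the end.

\subsection{Case I: the corank is large}

\begin{proposition}\label{caseI}
There is a constant $C$, depending only on $p$, such that
\[
N_q(\gamma+\delta,\gamma)\gg q+\delta\sqrt q
\]
for all $\gamma\ge0$ and all $\delta\ge C$.
\end{proposition}

\begin{proof}
We first show that for every power $m$ of $p$ there is a marked curve $\cZ$ over $\F_q$ with at least $qm$ rational points and with the following properties.
\begin{enumerate}
\item[(i)] $\gamma(\cZ)=0$, the integer $2g(\cZ)$ is divisible by $n$, and $z$ has a single pole $P_\infty$.
\item[(ii)] The function $z$ has $m$ distinct zeros, and $h(\cZ)\le5\sqrt{pq}\,m$.
\item[(iii)] For $\lambda\in\mu$, the number $\nu_\lambda$ of zeros of $z$ fixed by $\lambda$ is a power of $p$. If $p$ is odd, then $\nu_{-1}=1$.
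\end{enumerate}

Write $q=rs$, where $r,s$ are powers of $p$ with $r\le s\le pr$. In (\ref{lang}) take $a=t$, $b=t^r$ and $t_0=0$. Put $\kappa=2(s+1)/(q-1)$. At a pole $P$ of $t$ on $\cY_N$, we have $|U|^q\le|t|^{r+1}|U|$. Together with (\ref{rows}), this gives
\[
|R_2|\le|U|\le|t|^{(r+1)/(q-1)}\le|t|^{\kappa/2},\qquad
|R_1^{(q)}|\le|t|\,|U|\le|t|^{r\kappa/2}.
\]
Since $\Delta a=\varepsilon$ and $\Delta b=\varepsilon^r$, Lemma \ref{radius} applies with $\rho=|t|^{-\kappa}$. Summing over the poles of $t$, we obtain
\begin{equation}\label{genus}
2g(\cY_N)-2\le\kappa\,|G_N| .
\end{equation}

For $\lambda\in\mu$, let $\theta_\lambda$ be the automorphism of $I_N$ that substitutes $\lambda^2\pi$ for $\pi$ and then conjugates by $\operatorname{diag}(\lambda,1)$. As $\lambda^r=\lambda$, it takes $A(t)$ to $A(\lambda t)$. The map $(t,U)\mapsto(\lambda t,\theta_\lambda U)$ fixes $(0,1)$. Hence it defines an action of $\mu$ on $\cY_N$, and $\theta_\lambda$ preserves $G_N$.

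Let $z$ be the upper right entry of $U$ modulo $\pi$. Then $z^q-z=t$ and $z\circ\lambda=\lambda z$. The Galois group of $\cY_N$ over the $z$-line is the subgroup $G_N^0$ of elements of $G_N$ congruent to $1$ modulo $\pi$, and it has index $q$. The zeros of $z$ are the points $(0,u)$ with $u\in G_N^0$.

Let $H_N\subset G_N^0$ be the group of diagonal matrices in $G_N$. We claim that its index is unbounded as $N$ grows. By (\ref{trace}) with $c=1$, some $u\in G$ has trace $2+\pi$. Its characteristic polynomial, written in $Y=X-1$, is the Eisenstein polynomial $Y^2-\pi Y-\pi$. So its eigenvalues $\zeta,\zeta^{-1}$ are conjugate over $\F_q((\pi))$. If the index were bounded, some power $u^j$ with $j\ge1$ would be diagonal. This would force $\zeta^j=\zeta^{-j}$, which is impossible because $\zeta+\zeta^{-1}$ is transcendental over $\F_q$.

Every representation of $\mu$ over $\F_p$ is diagonalizable. Hence $G_N^0$ has a $\mu$-stable central series with factors of order $p$. Multiplying its terms by $H_N$ yields a $\mu$-stable chain from $H_N$ to $G_N^0$ with successive indices $1$ or $p$. For suitable $N$, this chain contains a subgroup $H$ of index $m$ in $G_N^0$. Put $\cZ=\cY_N/H$. Its $qm$ points over $t=0$ are rational.

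The map from $\cZ$ to the $z$-line is a composite of Galois covers of degree $p$, all unramified where $z$ is finite. By (\ref{degp}), a curve of $p$-rank zero has no unramified Galois cover of degree $p$. Induction along the chain, using (\ref{degp}) again, proves (i) and shows that $\cZ$ is marked. From (\ref{genus}) and the Hurwitz formula we get $2g(\cZ)-2\le\kappa qm$. So $g(\cZ)\le4sm$, and (ii) follows.

The zeros of $z$ on $\cZ$ correspond to the cosets $uH$ in $G_N^0$. By the standard lemma on coprime actions, a $\theta_\lambda$-stable coset contains a $\theta_\lambda$-fixed element. Thus $\nu_\lambda$ is the index of the fixed subgroup of $H$ in the fixed subgroup of $G_N^0$. For odd $p$, the fixed subgroup of $\theta_{-1}$ is $H_N$, which lies in $H$. This proves (iii).

\smallskip
Now let $\cZ$ be any marked curve over $\F_q$ satisfying (i)--(iii). We show that there are constants $m_0$ and $C_1$, depending only on $p$, such that
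\begin{equation}\label{claimI}
N_q(\gamma+\delta,\gamma)\gg\#\cZ(\F_q)\qquad\text{if }m\ge m_0\text{ and }\delta\ge C_1h(\cZ).
\end{equation}

By a \emph{step at infinity} we mean a step of weight $k$ with $D=dP_\infty$, where $d\equiv k\pmod n$, $p\nmid d$ and $9nh\le d<9nh+2n$. Such a $d$ exists for every $k$. A step at infinity preserves (i), multiplies the number of zeros of $z$ by $p$, and multiplies the size by a bounded factor.

We keep track of the even integer $\omega=2g(\cZ)+2g(\bar\cZ)$. By (\ref{degp}) and (\ref{del}), a step at infinity of weight $-1$ replaces it by $\omega_1=\omega+2pg(\cZ)+p(d-1)$. Therefore
\begin{equation}\label{omega}
\omega_1\equiv\omega\pmod p,\qquad\omega_1\equiv\omega-2\pmod n .
\end{equation}
The Hurwitz formula for $\mu$ gives
\[
\omega\equiv4+\sum_{\lambda\ne1}(1+\nu_\lambda)\pmod p .
\]
A step at infinity of weight $0$ multiplies each $\nu_\lambda$ by $p$. For odd $p$, property (iii) shows that $\sum_{\lambda\ne1}\nu_\lambda$ is initially congruent modulo $p$ to an integer between $1$ and $p-2$. So this step, when performed on $\cZ$, changes $\omega$ modulo $p$.

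If $\gamma>0$, perform one step at infinity of weight $0$. If $\gamma=0$, perform it or omit it so as to have
\begin{equation}\label{modp}
\omega\not\equiv2\delta+1\pmod p ;
\end{equation}
for $p=2$ this is automatic. By (\ref{omega}), fewer than $n$ further steps at infinity of weight $-1$ lead to a marked curve $\cZ'$ whose invariant $\omega'$ satisfies
\[
\omega'\equiv2\delta+2\pmod n .
\]
These steps do not disturb (\ref{modp}). We have $h(\cZ')\ll h(\cZ)$ and $\#\cZ'(\F_q)\gg\#\cZ(\F_q)$.

Next we choose a $\mu$-invariant divisor $D_0$ on $\cZ'$ whose support has exactly $\gamma$ points. For $\gamma=0$ put $D_0=0$. For $\gamma>0$, the function $z$ has at least $pm$ zeros on $\cZ'$, and at least $p$ of them are fixed by $\mu$. Set aside $n$ fixed zeros.
\begin{itemize}
\item If $\gamma\le m$, collect orbits of the remaining zeros, one at a time, until their total length lies between $\gamma-n$ and $\gamma-1$.
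\item If $\gamma>m$, take instead the preimage of a closed point of $\bar\cZ'$ of degree $j=\lfloor(\gamma-1)/n\rfloor$. By (ii), $g(\bar\cZ')\ll\sqrt q\,m$. So for $m_0$ large enough, $j\ge2$ and (\ref{closed}) holds.
\end{itemize}
In both cases, add between $1$ and $n$ of the reserved zeros to reach $\gamma$ points. Give multiplicity $1$ to all these points except one reserved zero. That zero gets multiplicity $1$ or $1+2n$, chosen so that
\[
d=2\delta+1-\omega'-(\deg D_0-\gamma)
\]
is prime to $p$. This is possible since $p\nmid 2n$ for odd $p$, while $d$ is odd for $p=2$. When $\gamma=0$, define $d$ by the same formula; it is prime to $p$ by (\ref{modp}).

We have $d\equiv-1\pmod n$, and $d\ge9nh(\cZ')$ if $C_1$ is large enough. So Lemma \ref{step} applies to $\cZ'$ with $k=-1$ and $D=dP_\infty+D_0$. Let $\cX$ be the quotient of the resulting curve by $\mu$. By (\ref{gam}) and (\ref{del}),
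\[
\gamma(\cX)=\gamma,\qquad 2\delta(\cX)=\omega'+(d-1)+(\deg D_0-\gamma)=2\delta .
\]
Moreover $\#\cX(\F_q)\gg\#\cZ(\F_q)$. This proves (\ref{claimI}).

\smallskip
We may take $m_0$ to be a power of $p$. Construct $\cZ$ over $\F_p$ with $m=m_0$, and extend scalars to $\F_q$. This curve still satisfies (i)--(iii). It has bounded size and a rational point, so $\#\cZ(\F_q)\gg q$ by (\ref{weil}). Thus (\ref{claimI}) gives $N_q(\gamma+\delta,\gamma)\gg q$ for all $\delta$ beyond a constant $C$.

This suffices if $\delta<5C_1\sqrt{pq}\,m_0$. Otherwise construct $\cZ$ over $\F_q$, with the largest $m$ such that $5C_1\sqrt{pq}\,m\le\delta$. Then (\ref{claimI}) gives $N_q(\gamma+\delta,\gamma)\gg qm\gg\delta\sqrt q$.
\end{proof}

\subsection{Case II: the $p$-rank is large}

\begin{proposition}\label{caseII}
There is a constant $C$, depending only on $p$, such that
\[
N_q(\gamma+\delta,\gamma)\gg q+\gamma
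\]
for all $\gamma\ge C$ and all admissible $\delta$. If $q$ is a square, then also $N_q(\gamma+\delta,\gamma)\gg\gamma\sqrt q$.
\end{proposition}

\begin{proof}
We use (\ref{lang}) with two choices of $a$ and $b$.

\emph{First choice: $q=p$.} Take a monic irreducible quadratic $F_0\in\F_p[t]$. By the pigeonhole principle there are distinct monic irreducible polynomials $F_1,F_2$, of the same degree greater than $2$, that are congruent modulo $tF_0$. Put
\[
\sigma=1,\qquad\xi=\frac{tF_1}{F_0F_2},\qquad\eta=\frac{F_2}{F_1},\qquad a=\xi,\qquad b=\eta^p-\eta .
\]
Here $\eta$ takes the value $1$ at $0$, at $\infty$ and at the roots of $F_0$. In particular $0,\infty\in S$.

\emph{Second choice: $q=s^2\ge9$.} Put
\[
\sigma=s,\qquad\xi=\frac1{t^s+t},\qquad\eta=\frac1{t^s+t-1},\qquad a=\xi^s-\xi,\qquad b=(\eta^s-\eta)^s .
\]
Here $S$ consists of all rational points other than the $2s$ poles of $\xi$ and $\eta$. So $|S|=(s-1)^2$.

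In both cases $\xi$ and $\eta$ have only simple poles, all at finite points. Furthermore $b=b_0^\sigma$ with $b_0=\eta^{q/\sigma}-\eta$. The function $b_0$ vanishes at the poles of $\xi$, and $a$ vanishes at the poles of $\eta$.

We claim that all second ramification groups of $G_N$ are trivial. Let $P\in\cY_N$ lie over a pole $c$ of $\xi$ or $\eta$, with ramification index $e>1$. Put $T=|t-c|^{-1}=2^e$ and $\rho=T^{-2}$. For nonzero $f\in\overline\F_q(t)$, the series $\tau(f)/f$ is a product of factors $(1+\varepsilon/(t-c'))^{\pm1}$. Hence
\[
\|\Delta f\|\le|f|/T .
\]
Observe also that $|u^q-u|\le M$ with $M\ge1$ implies $|u^q|\le M$. We can therefore bound $R_1$ and $R_2$ from (\ref{rows}) by induction on the power of $\pi$, starting from $R_2\equiv(0,1)\pmod\pi$.

If $c$ is a pole of $\xi$, then $|a|=T^\sigma$ and $|b|\le T^{-\sigma}$. We obtain
\[
|R_2|\le1,\qquad|R_1^{(q)}|\le T^\sigma,\qquad\|\Delta a\|\le1,\qquad\|\Delta b\|=\|\Delta b_0\|^\sigma\le T^{-2\sigma}.
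\]
The third bound uses $\|\Delta\xi\|\le1$ and the fact that $a$ is an additive polynomial in $\xi$. If $c$ is a pole of $\eta$, then $|a|\le T^{-1}$ and $|b|=T^q$. In the same way,
\[
|R_2|\le T,\qquad|R_1^{(q)}|\le1,\qquad\|\Delta a\|\le T^{-2},\qquad\|\Delta b\|\le1 .
\]
In either case Lemma \ref{radius} gives $\ord_P(dt)\le2e-1$. The order of a nonzero exact differential is never congruent to $-1$ modulo $p$, and $p$ divides $e$. So $\ord_P(dt)\le2e-2$. By Hilbert's different formula,
\[
\ord_P(dt)=2(e-1)+\sum_{i\ge2}\bigl(|(G_N)_P^{(i)}|-1\bigr),
\]
and the claim follows.

Change the coordinate $t$ over $\F_q$ so that $0,\infty\in S$, and pull $\cY_N$ back along $z^n=\beta t$, with $\beta\in\F_q^*$. By averaging over $\beta$, we may assume that at least $|S|$ rational points of the $z$-line lie over $S$. The pull-back is a Galois cover of the $z$-line with group $G_N$, and these points split completely in it. Its second ramification groups are still trivial, so it is ordinary by (\ref{HDS}).

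Given a power $m$ of $p$, take $N$ large and divide this cover by a normal subgroup of $G_N$ of index $m$. Let $\mu$ act by multiplying $z$. The result is an ordinary marked curve $\cZ$ on which $\mu$ fixes every zero of $z$. Counting branch points and split points gives
\begin{equation}\label{supply}
\begin{aligned}
h(\cZ)&\ll m, &\qquad \#\cZ(\F_p)&\ge m &&\text{for the first choice},\\
h(\cZ)&\ll\sqrt q\,m, & \#\cZ(\F_q)&\ge\tfrac14qm &&\text{for the second choice}.
\end{aligned}
\end{equation}

\smallskip
Now let $q$ be arbitrary, and let $\cZ$ be any ordinary marked curve over $\F_q$ on which $\mu$ fixes a zero of $z$. We show that there is a constant $C_2$, depending only on $p$, such that for admissible $\delta$
\begin{equation}\label{claimII}
N_q(\gamma+\delta,\gamma)\gg\#\cZ(\F_q)\qquad\text{if }\gamma\ge C_2h(\cZ).
\end{equation}

For odd $p$, define $\ell$, $d$ and $k$ as follows:
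\[
(\ell,d,k)=
\begin{cases}
(2,\ 2,\ n/2-2)&\text{if }p\equiv3\pmod4,\\
(1,\ 3,\ -3)&\text{if }p\equiv5\pmod{12},\\
(1,\ p-2,\ 1)&\text{if }p\equiv1\pmod{12}.
\end{cases}
\]
Then $k$ is prime to $n$, $d$ is prime to $p$, and $d\equiv-k\pmod{n/\ell}$. The integer $v=\ell(d-1)/2$ equals $1$ in the first two cases and $(p-3)/2$ in the third. So $v$ is prime to $n/2$, and there are integers $i,j$ with
\begin{equation}\label{digits}
2\delta=i\ell(d-1)+jn,\qquad0\le i<n/2 .
\end{equation}
Admissibility means that $\delta=0$ or $\delta\ge(v-1)(n/2-1)$. In either case $\delta-iv>-n/2$, and hence $j\ge0$. For $p=2$, take $\ell=d=k=1$, $i=0$ and $j=2\delta$, so that (\ref{digits}) holds again. In all cases, one of the pairs $(1,j+1)$ and $(2,j)$ consists of positive integers prime to $p$. Denote it by $(d_1,d_2)$.

Starting from $\cZ$, perform steps of weights $0$, $n/2$ and $1$, omitting the second one if $p=2$. Each time, let $D$ be the preimage of a closed point of degree $9h$, where $h$ is the current size. Such a point exists by (\ref{closed}). The resulting curve $\cZ'$ is ordinary by (\ref{degp}). By the remarks after Lemma \ref{step}, the zeros of $z$ on $\cZ'$ include at least $p$ orbits of each of the lengths $1$, $\ell$ and $n$. This property persists under further steps.

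Next perform a step of weight $-1$. Its divisor is the sum of $i'$ fixed zeros, where $0\le i'<n$, and the preimage of a closed point of degree $9h(\cZ')$. It produces an ordinary marked curve $\cZ''$ with $h(\cZ'')\ll h(\cZ)$. By (\ref{degp}) and (\ref{gam}),
\[
\gamma(\bar\cZ'')+\gamma(\cZ'')\equiv\gamma(\bar\cZ')+2\gamma(\cZ')-1+i'\pmod n .
\]
Hence $i'$ can be chosen so that
\[
J=\frac{\gamma-\gamma(\bar\cZ'')-\gamma(\cZ'')+1-i\ell}{n}-2
\]
is an integer. If $C_2$ is large enough, then $J\ge9h(\cZ'')$, and $\bar\cZ''$ has a closed point $Q$ of degree $J$.

The last step has weight $k$. Its divisor is made up of:
\begin{itemize}
\item $i$ orbits of zeros of $z$ of length $\ell$, with multiplicity $d$;
\item two other orbits of zeros of $z$, of length $n$, with multiplicities $d_1$ and $d_2$;
\item the preimage of $Q$, with multiplicity $1$.
\end{itemize}
There are enough orbits, since $i+2\le p$, and the hypotheses of Lemma \ref{step} are satisfied. Let $\cX$ be the quotient of the resulting curve by $\mu$. By (\ref{gam}), (\ref{del}) and (\ref{digits}),
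\begin{align*}
\gamma(\cX)&=\gamma(\bar\cZ'')+\gamma(\cZ'')+i\ell+2n+nJ-1=\gamma,\\
2\delta(\cX)&=i\ell(d-1)+n(d_1+d_2-2)=2\delta .
\end{align*}
At most five steps were used, so $\#\cX(\F_q)\ge\#\cZ(\F_q)/(32n)$. This proves (\ref{claimII}).

\smallskip
Taking the $z$-line for $\cZ$ in (\ref{claimII}) gives $N_q(\gamma+\delta,\gamma)\gg q$. Next take the curve from the first line of (\ref{supply}), viewed over $\F_q$, with $m$ as large as (\ref{claimII}) allows. This gives $N_q(\gamma+\delta,\gamma)\gg\gamma$ for all $\gamma$ beyond a constant $C$.

Finally let $q$ be a square. If $q\ge9$ and $\gamma$ exceeds a suitable constant multiple of $\sqrt q$, the second line of (\ref{supply}) can be used with $m\gg\gamma/\sqrt q$. It gives $N_q(\gamma+\delta,\gamma)\gg\gamma\sqrt q$. In the remaining cases $\gamma\sqrt q\ll q+\gamma$, and the bound has already been proved.
\end{proof}

To finish the proof of Theorem \ref{main}, choose one constant $C$ that serves for both propositions, and put $g_p=2C$. If $\gamma\ge C$ and $\delta\ge C$, both propositions apply, and together they give (\ref{bound1}) and (\ref{bound2}). If $\gamma<C$, then $\delta\ge C$ and $\gamma\sqrt q\ll q$, so Proposition \ref{caseI} suffices. If $\delta<C$, then $\gamma\ge C$ and $\delta\sqrt q\ll q$, so Proposition \ref{caseII} suffices. \qed

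\end{document}
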